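\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathfrak{e}}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\lk}{lk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Positive Stabilization of Open Books]{Positive Stabilization of Open Books on Odd Dimensional Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that simple open books on a closed oriented smooth manifold of dimension $2n+1\geq 7$, taken up to isotopy and positive Hopf plumbing, are classified by homotopy classes of hyperplane fields. This is a smooth counterpart of the Giroux correspondence, and it holds for every fundamental group. In dimension five we classify the pages of simple open books up to the same moves.
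\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
E. Giroux discovered that the open books of a closed oriented $3$-manifold, up to isotopy and positive Hopf plumbing, correspond to isotopy classes of contact structures \cite{Gi}. A version for contact manifolds of any dimension is due to J. Breen, K. Honda and Y. Huang \cite{BHH}. From the three-dimensional correspondence, Giroux and N. Goodman deduced that two open books become isotopic after plumbing Hopf bands of both signs exactly when their plane fields are homologous \cite{GG}. This settled a conjecture of J. Harer.

Every closed odd-dimensional manifold has an open book, whether or not it is contact \cite{La,Q79}. We study the matching uniqueness problem. The closest published results concern spheres. D. Lines showed that high odd-dimensional simple fibred knots arise from the unknot by plumbing and deplumbing Hopf bands of both signs \cite{Li}, and O. Saeki treated fibred knots in $S^5$ \cite{Sa}. W. Neumann and L. Rudolph found a $\Z/2$-valued invariant of such knots \cite{NR}. Plumbing and stabilization operations on general smooth manifolds are developed in \cite{OP,Hs}.

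Throughout, $M$ is a closed, connected, oriented smooth manifold of dimension $2n+1\geq5$. An open book with page $P$ is \emph{simple} if the pair $(P,\partial P)$ is $(n-1)$-connected. The existence theorem of F. Quinn provides a simple open book on $M$ (see \cite{Q79}, and \cite[Section 5]{Ge} for $n=2$). Some restriction on the pages is unavoidable, since a Hopf plumbing replaces $P$ by a space homotopy equivalent to $P\vee S^n$. A \emph{positive stabilization} is the result of finitely many positive Hopf plumbings along smoothly embedded $n$-disks. In Section \ref{sec:field} we associate to each open book $\mathcal O$ a homotopy class $\xi(\mathcal O)$ of cooriented hyperplane fields.

\begin{theorem}\label{thm:main}
Let $n\geq3$. Two simple open books $\mathcal O$ and $\mathcal O'$ on $M$ have isotopic positive stabilizations if and only if $\xi(\mathcal O)=\xi(\mathcal O')$. Every homotopy class of cooriented hyperplane fields on $M$ comes from a simple open book.
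\end{theorem}

Here isotopy means isotopy of the binding together with the fibration of its complement. Unlike in dimension three, the page does not determine the fibration. The ambiguity is a pseudoisotopy of the page, and there are infinitely many classes of these already when $\pi_1(M)=\Z$, see \cite{HW}. Part of the theorem is that positive stabilization removes this ambiguity.

In dimension five we classify pages. Let $\Eul(M)$ be the set of homology classes of cooriented hyperplane fields, also called Euler structures. It is a torsor over $H_1(M;\Z)$. The class $\e(P)\in\Eul(M)$ of $\xi(\mathcal O)$ turns out to depend only on the page $P$. Let $\epsilon(P)$ be the sign of the determinant of the Seifert form on the kernel of $H_n(P;\Q)\to H_n(M;\Q)$.

\begin{theorem}\label{thm:five}
Let $\dim M=5$. Two simple pages in $M$ have smoothly isotopic positive stabilizations if and only if they have the same invariants $(\e,\epsilon)\in\Eul(M)\times\{\pm1\}$, and all values occur. If plumbings of both signs are allowed, then $\e$ alone is a complete invariant.
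\end{theorem}

\subsection{Ideas behind the proof}
To a family of $n$-handles attached to a page inside $M$ we associate a matrix over $\Z[\pi_1(M)]$. Every matrix occurs. By the Whitney trick, the handles are successive positive Hopf bands when the matrix is a lower unitriangular matrix times an upper unitriangular one. The comparison of two pages thus becomes a problem in $K_1$, which we relate to hyperplane fields through V. Turaev's refined torsion \cite{Tu}. For $n=2$ the Whitney trick is unavailable. We recover it by showing that positive plumbings alone produce both dual spheres and $S^2\times S^2$ summands in the page.

To compare two fibrations with the same page, we join them by a path of functions and use the theory of A. Hatcher and J. Wagoner \cite{HW}. A path without handle slides can be converted into an isotopy of stabilized open books. The obstruction to removing the slides lies in a quotient of $K_2$. We realize every value of this obstruction by a page which is an iterated plumbing in two different orders.

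\subsection{A conjecture}
We do not compare fibrations in dimension five. The proof of Proposition \ref{prop:destab} moves an $n$-disk off a Whitney disk in a $2n$-manifold, and this requires $n\geq3$.

\begin{conjecture}
Theorem \ref{thm:main} also holds for $n=2$.
\end{conjecture}

\section{Basic Definitions}

\subsection{Hypersurfaces and Open Books}
Put $\pi=\pi_1(M)$, $\Lambda=\Z[\pi]$ and $I=[-1,1]$. Corners are rounded without comment.

By a \emph{hypersurface} we mean a compact, connected, cooriented submanifold $S\subset M$ of dimension $2n$ with nonempty boundary. Thicken it to $N(S)=S\times I$, with second coordinate $t$, and let $X_S$ be the closure of $M-N(S)$. This is a cobordism from $S^-=S\times\{-1\}$ to $S^+=S\times\{1\}$, with side $\partial S\times I$. All functions $X_S\to I$ are required to equal $t$ on the boundary and to have no critical points there.

An \emph{open book} is a pair $(P,f)$, where $P$ is a hypersurface and $f:X_P\to I$ has no critical points. This is the usual notion, cut open along one page. The angular direction is $\partial_t$ on $N(P)$ and $-\nabla f$ on $X_P$. We call $P$ a \emph{page} and $f$ a \emph{fibration}. If $P$ is simple, then $P\to M$ is $n$-connected, because $M$ is obtained from $N(P)$ by attaching $X_P\cong P\times I$ along its boundary. In particular $\pi_1(P)=\pi$, and $\pi_1(\partial P)\to\pi$ is onto.

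An \emph{extension} of $S$ is a hypersurface $R=S\cup h_1\cup\dots\cup h_r$ obtained by attaching disjoint $n$-handles inside $M$. A handle is specified by its core, which is a neat $n$-disk in $X_S$ with boundary in $\partial S\times\{0\}$, together with a nowhere zero normal field equal to $\partial_t$ along the boundary. By general position, later handles can be pushed off earlier ones, so an extension of an extension is again an extension.

\subsection{Hopf Plumbing}
A collar in $X_S$ of $S^+\cup(\partial S\times I)$ is a copy of $S\times I$, which we call the \emph{upper collar}. The \emph{lower collar} is defined using $S^-$.

\begin{defn}
Let $D\subset S$ be a neat $n$-disk. In one of the two collars, take the handle $h$ with core $D\times\{0\}$ whose normal field differs from $\partial_t$ by a generator of $\pi_n(S^n)$. We say that $S\cup h$ is obtained by \emph{Hopf plumbing} along $D$.
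\end{defn}

Let $\nu D$ be a tubular neighborhood of $D$ in $S$. The hypersurface $\nu D\cup h$ lies in a ball, and it is a disk bundle over an unknotted $n$-sphere of self-linking number $\pm1$. For one choice of generator it is the Milnor fibre $H$ of $z_0^2+\dots+z_n^2$, and the plumbing is \emph{positive}. For the other it is the mirror image of $H$, and the plumbing is \emph{negative}.

For an open book $(P,f)$, take the collar to be all of $X_P=P\times I$, with $f$ the projection. Removing $h$ from the \emph{box} $Y=\nu D\times I$ leaves the exterior in $S^{2n+1}$ of $H$ or of its mirror image. We use the Milnor fibration there, and $f$ outside $Y$. This makes $P\cup h$ the page of an open book. It is the usual Murasugi sum, and it can be confined to a ball around $D$, see \cite{GG,OP}. Two plumbings can be performed near different pages, along disks with disjoint boundaries, and then they commute. Hence having isotopic positive stabilizations is an equivalence relation.

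\begin{lemma}\label{lem:summand}
\begin{enumerate}
\item[(i)] If $n=2$, three positive plumbings near a point of $\partial S$ turn $S$ into $(S\natural H)\#(S^2\times S^2)$.
\item[(ii)] For $n\geq2$, every simple page has a positive stabilization which is built from handles of index at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Plumbing along a small trivial disk gives $S\natural H$, which contains a sphere $Z$ of square $-2$. Take another small trivial disk $D'$, tube it into $Z$, and plumb along the result. Let $Z'$ be the union of $D'$ with the new core. Then $Z\cdot Z'=0$ and $(Z+Z')^2=-2$, so $(Z')^2=0$. Thus the second handle is attached along a split $0$-framed unknot. Plumbing along its cocore adds a meridian with framing $-2$. These last two handles form an $S^2\times S^2$ summand.

(ii) For $n\geq3$ no stabilization is needed, by handle trading \cite{W71}. For $n=2$, build $P$ on $\partial P$ without $0$-handles. Since $\pi_1(\partial P)\to\pi_1(P)$ is onto, the core of each $1$-handle can be closed up in the collar of $\partial P$ to a circle which is null-homotopic in $P$. Surgery on these $k$ circles replaces the $1$-handles by $2$-handles. For suitable framings it yields $P\#k(S^2\times S^2)$. Turn this decomposition upside down and apply (i).
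\end{proof}

\subsection{The Hyperplane Field}\label{sec:field}
We use a metric to identify cooriented hyperplane fields with nowhere zero vector fields. The \emph{difference} of two such fields is the class in $H_1(M;\Z)$ of the zero set of a generic homotopy between them. They are \emph{homologous} if it vanishes. The group $\pi_{2n+1}(S^{2n})=\Z/2$ acts on homotopy classes of fields by modification in a ball. This action is free, and its orbits are the homology classes \cite[Section 2]{GG}.

Let $(P,f)$ be an open book. Choose a vector field $y$ on $P$ which has nondegenerate zeros and points outward along $\partial P$. On $\partial N(P)$, the field
\begin{equation}\label{eq:v}
t\,y+(4t^2-1)\,\partial_t
\end{equation}
points upward along $P^\pm$ and turns across the side just as the angular field does. We therefore extend it over $X_P$ by the angular field. Its zeros are the points $(x,\pm\frac12)$ with $y(x)=0$.

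To remove them, choose a field $J$ of skew endomorphisms of $TP$, zero near $\partial P$, which is a complex structure compatible with the orientation over a neighborhood $U$ of the zeros of $y$. Choose a function $\rho$ on $N(P)$ which is positive on $y^{-1}(0)\times I$, and which equals $4t^2-1$ outside $U\times I$ and near $\partial N(P)$. Replace (\ref{eq:v}) by
\[
(t+J)\,y+\rho\,\partial_t .
\]
This field has no zeros, since $|(t+J)y|^2=t^2|y|^2+|Jy|^2$. We let $\xi(P,f)$ be its homotopy class and $\e(P,f)$ its homology class.

The choices do not matter. The zeros of a generic homotopy of $y$ form a $1$-manifold, and the complex structures extend along it because $SO(2n)/U(n)$ is connected. The construction can then be carried out with a parameter.

The next lemma is a form of the calculation of Neumann and Rudolph, compare \cite{NR} and \cite[Section 2]{GG}.

\begin{lemma}\label{lem:xi}
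A positive plumbing preserves $\xi$. A negative plumbing changes $\xi$ by the generator of $\Z/2$.
\end{lemma}

\begin{proof}
Make standard choices in the ball where the plumbing takes place, and the same choices for both open books outside it. Then $\xi$ changes by an element $d_\pm\in\Z/2$ which depends only on $n$ and on the sign.

If $J$ is available on the whole page, we may take $U$ to be the complement of a collar. Then $\xi$ is represented by a field which is angular away from the binding and equals $J\nu$ along the binding, where $\nu$ is the outward normal. Apply this to the open books of $S^{2n+1}$ given by $z_0$ and by $\sum z_j^2$. In both cases the field $iz$ is positively transverse to the open pages and tangent to the binding. Projection along $iz$ onto the complex tangencies gives a complex structure on the open page, for which $J\nu$ tends to the direction of $iz$ at the binding. So both open books have $\xi=[iz]$, and $d_+=0$.

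Reversing the orientation of $M$ changes $J$ at each zero of $y$. It therefore changes $\xi$ by $\chi(P)\delta$, for a universal $\delta\in\Z/2$. It also exchanges positive and negative plumbings. A plumbing changes the parity of $\chi(P)$, so $d_-=\delta$.

Conjugation of $z_n$ preserves the open book given by $z_0$. Hence $\delta$ is the difference between $iz$ and $(iz_0,\dots,iz_{n-1},-iz_n)$. These fields are opposite exactly on the circle $C=\{|z_n|=1\}$. The resulting identification of the normal bundle of $C$ with $(iz)^\perp$ is constant, both bundles being $C\times\mathbb C^n$. The constant normal framing of $C$ is null-cobordant. The constant framing of $(iz)^\perp|_C$ does not extend over a disk, since adjoining $z$ and $iz$ to it gives the nontrivial loop in $SO(2n+2)$. By the Pontryagin construction, $\delta\neq0$.
\end{proof}

\section{The Algebraic Invariants}

\subsection{Seifert Matrices}\label{sec:matrix}
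Let $R=S\cup h_1\cup\dots\cup h_r$ be an extension. Then $X_S$ is a composite of three cobordisms. The first consists of $n$-handles $a_i$, whose cores are the negative push-offs of the cores of the $h_i$. The second is $X_R$, with products $h_i\times I$ glued to its side. The third consists of $(n+1)$-handles $b_i$, whose cocores are the positive push-offs.

Thus a function $g$ on $X_R$ determines a function $g^S$ on $X_S$ with additional critical points $a_i$ and $b_i$. The $a_i$ are attached independently of each other, as are the $b_i$, so their critical values may be reordered without handle slides. Up to such reordering, $(g^Q)^S=g^S$ for an intermediate extension $Q$.

Call $S$ \emph{acyclic} if $H_*(X_S,S^-;\Lambda)=0$. Pages are acyclic. Orient each core and lift it to the universal cover of $M$. This orients and lifts $a_i$, and also $b_i$ by means of the orientation of $M$. The cellular complex $C_*(X_S,S^-;\Lambda)$ then has a basis consisting of the $a_i$, the cells of $(X_R,R^-)$, and the $b_i$. Each $a_i$ is a cycle, and no boundary involves any $b_j$.

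\begin{defn}
Suppose that $S$ is acyclic, and choose chains $c_i$ with $\partial c_i=a_i$. The \emph{Seifert matrix} $T=T(R/S)$ has as its entry $T_{ij}$ the coefficient of $b_j$ in $c_i$.
\end{defn}

So $T_{ij}$ is an equivariant linking number of push-offs of the cores. Twisting the normal field of $h_i$ once changes $T_{ii}$ by $\pm1$. We fix the sign convention for linking numbers so that a positive plumbing has matrix $(1)$.

\begin{lemma}\label{lem:schur}
Write $T(R/S)=\left(\begin{smallmatrix}A&B\\B'&A'\end{smallmatrix}\right)$, and let $Q$ be the union of $S$ with the handles of the first block. If $A$ is invertible, then $Q$ is acyclic and
\[
T(R/Q)=A'-B'A^{-1}B .
\]
The Whitehead torsions of $(X_S,S^-)$ and $(X_Q,Q^-)$ differ by $\pm[A]$.
\end{lemma}

\begin{proof}
Let $i$ range over the first block. The homology of $C_*(X_S,S^-)/\langle a_i\rangle$ is free on the classes of the $c_i$. Taking coefficients of the $b_i$ is a surjective chain map to a free module in degree $n+1$, and it is given on homology by $A$. Its kernel is $C_*(X_Q,Q^-)$. This proves acyclicity, and the statement on torsion follows from additivity.

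Let $c$ and $c'$ be the columns of chains belonging to the two blocks. The entries of $c'-B'A^{-1}c$ lie in this kernel and bound the remaining handles $a_j$ there. Reading off their coefficients gives the formula.
\end{proof}

Call a matrix an \emph{$LU$-matrix} if it equals $LU$, where $L$ is lower and $U$ is upper triangular, both with diagonal entries $1$. This notion depends on the ordering of the indices. By Lemma \ref{lem:schur} and Gaussian elimination, $T(R/S)$ is an $LU$-matrix if and only if each $h_i$ has matrix $(1)$ over $S\cup h_1\cup\dots\cup h_{i-1}$.

\subsection{Diagrams}
Let $R$ be an extension of a simple page $P$, so that the cores lie in $P\times I$. The compression theorem \cite{RS} says that a submanifold of $P\times I$ of codimension at least two with a normal field can be isotoped, relative to a part where the field is already vertical, until the field is $\partial_t$. After this the cores project to generically immersed disks in $P$, with an upper and a lower sheet at each double point. We call this a \emph{diagram}. The heights may be changed freely as long as the upper sheets stay above the lower ones.

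For $c_i$ we can take the vertical cylinder below the $i$th core. Hence $T_{ij}$ is the sum of the labels $\pm\gamma$, with $\gamma\in\pi$, of the double points at which the $i$th disk passes over the $j$th.

\begin{lemma}\label{lem:realize}
Every square matrix over $\Lambda$ having $T(R/P)$ as a principal submatrix is realized by attaching further handles to $P$.
\end{lemma}

\begin{proof}
We follow Wall's method of realizing forms \cite[Theorem 5.8]{W70}. Add small trivial disks to the diagram, giving zero rows and columns. In an added collar of $\partial P$, push a finger of the boundary of a new disk along an arc in $\partial P$, and then once through the boundary of any chosen disk, possibly itself. This creates exactly one double point and does not alter the old handles. Its sign can be chosen at will, and so can its group element, because $\pi_1(\partial P)\to\pi$ is onto. The height of the new disk decides which sheet is the upper one. So we can add any $\pm\gamma$ to any single entry in a new row or column.
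\end{proof}

\subsection{Calculations}
For a page $P$, let $K(P)$ be the kernel of $H_n(P;\Q)\to H_n(M;\Q)$. It carries the Seifert form $(x,x')\mapsto\lk(x^-,x')$, where $x^-$ is the negative push-off.

This form is nonsingular. Indeed, suppose that $x$ is in its left radical. By Poincar\'e duality, $x^-$ bounds a chain which has zero intersection with all of $H_n(P;\Q)$. That chain vanishes in $H_{n+1}(M,M-P;\Q)\cong H^n(P;\Q)$, so $x^-$ vanishes in $H_n(M-P;\Q)\cong H_n(P;\Q)$. Thus the sign $\epsilon(P)$ of the determinant is defined.

Recall that $\pm H_1(M;\Z)$ is a subgroup of $K_1(\Lambda)$, detected by the determinant over $\Z[H_1(M;\Z)]$.

\begin{proposition}\label{prop:torsion}
Let $(P,f)$ and $(Q,g)$ be simple open books, with $Q$ an extension of $P$. Let $d\in H_1(M;\Z)$ be the difference of $\e(Q,g)$ and $\e(P,f)$, written multiplicatively. Then
\[
[T(Q/P)]=\epsilon(P)\,\epsilon(Q)\,d^{\pm1}\quad\text{in }K_1(\Lambda),
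\]
where the exponent depends only on $n$ and on conventions. In particular, taking $Q=P$ shows that $\e(P,f)$ does not depend on $f$.
\end{proposition}

\begin{proof}
Put $T=T(Q/P)$. The only critical points of $g^P$ are the $a_i$ and $b_i$, and its incidence matrix is $T^{-1}$. The lifts used here are those joined by the short arcs from $a_i$ to $b_i$ across $h_i$.

Extend $y$ from $P$ to $Q$ with one zero in each handle. Then the field defining $\xi(Q,g)$ agrees with the one defining $\xi(P,f)$ on $N(P)$. On $X_P$ it agrees with $-\nabla g^P$ outside disjoint balls around the handles. Choose a generic path of functions from $g^P$ to $f$, and let $Z$ be the $1$-chain traced out by the critical points. It follows that $d^{\pm1}$ is the class of $Z$, closed up by the short arcs.

Now follow the torsion of the Morse complex in $K_1(\Lambda)/\{\pm1\}$ along the path, moving the lifts continuously (compare \cite{Tu}). Handle slides do not change it. Neither do births, if the two new points receive the same lift. A death changes it by the deck transformation relating the lifts of the two dying points, with exponent given by the parity of the index. The product of these elements is the class of the closed-up chain $Z$, and the final complex is zero. Hence $[T]=\pm d^{\pm1}$.

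The sign is $\det\bar T$, where $\bar T$ is the image of $T$ under the augmentation. Projected to $X_P$, the chain $c_i$ has boundary $z_i^-$, where $z_i$ is a cycle in $Q$ made of the core of $h_i$ and a chain in $P$. Then $K(Q)=K(P)\oplus\langle z_1,\dots,z_r\rangle$. Moreover $\lk(z_i^-,x)=0$ for $x\in K(P)$, and $\lk(z_i^-,z_j)=\bar T_{ij}$. So $\epsilon(Q)=\epsilon(P)\det\bar T$.
\end{proof}

\section{Stabilization of Pages}

\subsection{Recognizing Plumbings}

\begin{proposition}\label{prop:recognize}
Let $R$ be an extension of a simple page $P$ such that $T(R/P)$ is an $LU$-matrix.
\begin{enumerate}
\item[(i)] If $n\geq3$, then up to isotopy the handles of $R$ are successive positive plumbings, in the given order.
\item[(ii)] If $n=2$, then some hypersurface obtained from $R$ by positive plumbings is isotopic to a positive stabilization of $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
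By Lemma \ref{lem:schur} and induction, it is enough to turn the first handle into a positive plumbing without changing the matrix. Twist its normal field once, so that $T_{11}=0$, and put all the handles in diagram position. Let $\varphi:D^n\to P$ be the first immersed disk. If an isotopy of the handle makes $\varphi$ an embedding, then undoing the twist gives a positive plumbing.

Since $T_{11}=0$, the double points of $\varphi$ fall into pairs with labels $\gamma$ and $-\gamma$. For each pair, join the two upper preimages by an arc in $D^n$, and join the two lower preimages by another, with all arcs disjoint. The resulting Whitney circles are null-homotopic in $P$. Make the height larger than $\frac12$ near the upper arcs and smaller than $-\frac12$ near the lower arcs. Then Whitney moves on $\varphi$ along these circles lift to an isotopy of the first core, with vertical normal field, and we carry the other handles along ambiently. It remains to find disjoint embedded framed Whitney disks whose interiors miss $\varphi$. For $n\geq3$ they exist by the usual argument, which proves (i).

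Let $n=2$. Push all the cores into a thin upper collar. Now perform any positive plumbing on $P$ in a thin lower collar, along a disk whose boundary misses the attaching regions. It is also a positive plumbing on $R$. The original handles have the same diagram over the new page, and so the same matrix. We may therefore use such plumbings freely.

First take a small meridian disk of $\varphi(\partial D^2)$ in $\partial P$, push its interior into $P$, and plumb along it. This creates a sphere of square $-2$ which meets $\varphi$ in exactly one point. Adding a kink turns it into a framed immersed sphere $G$ with the same property. Choose immersed Whitney disks, correct their framings by boundary twists, and remove their interior intersections with $\varphi$ by tubing into parallel copies of $G$. These operations are described in \cite[Chapter 1]{FQ}.

Only intersections and self-intersections of the Whitney disks remain. For each such point, create an $S^2\times S^2$ summand by Lemma \ref{lem:summand}, away from all these surfaces, and use Norman's trick. That is, tube one of the two sheets into $S^2\times\{*\}$, and then remove the point by tubing the other sheet along the first into $\{*\}\times S^2$. This preserves the framings and creates no new intersections. We obtain the required disks.
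\end{proof}

\subsection{A Common Extension}

\begin{lemma}\label{lem:common}
Let $P$ and $P'$ be pages built from handles of index at most $n$. After an isotopy, some hypersurface is an extension of both.
\end{lemma}

\begin{proof}
Write $P_k$ for the union of the handles of index at most $k$. We arrange inductively that $P_k=P'_k$ for $k\leq n-1$. We may assume that $P_0=P_0'$ is a single disk.

Suppose that $P_k=P'_k$ and $k\leq n-2$. The map
\[
\pi_{k+1}(P_{k+1},P_k)\longrightarrow\pi_{k+1}(M,P_k)
\]
is onto. So, by creating a cancelling pair of handles of indices $k+1$ and $k+2$ in $P$ and sliding, we can produce a new $(k+1)$-handle in any given class of $\pi_{k+1}(M,P_k)$. Do this for the class of each $(k+1)$-handle of $P'$, and do the same in $P'$ for each original $(k+1)$-handle of $P$. The $(k+1)$-handles of the two pages now correspond, with homotopic cores.

Since $2k+3<2n+1$ and $2k+1<2n-1$, general position lets us push the homotopies off a spine of $P_k$ and make them an isotopy of disjoint disks with boundaries in $\partial P_k$. The normal fields are homotopic as well, because $\pi_{k+1}(S^{2n-k-1})=0$. Isotopy extension gives $P_{k+1}=P'_{k+1}$.

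Finally, the $n$-handles of $P$ can be made disjoint from those of $P'$ by general position. Then $P\cup P'$ is the required hypersurface.
\end{proof}

\subsection{The Classification of Pages}
Let $\St(\Lambda)$ be the Steinberg group, with generators $x_{ij}(\lambda)$. It maps onto the group generated by the elementary matrices, with central kernel $K_2(\Lambda)$. Let $\St_r$ be the subgroup generated by the $x_{ij}(\lambda)$ with $i,j\leq r$. For $m\geq r$ we use two orderings of $\{1,\dots,m\}$: the usual one, and
\[
r+1\prec r+2\prec\dots\prec m\prec1\prec\dots\prec r .
\]
The following algebraic fact is proved in Section \ref{sec:steinberg}.

\begin{proposition}\label{prop:steinberg}
For each $w\in\St_r$ there are $m\geq r$ and an equation
\[
\ell\,w\,u=\ell'u'
\]
in $\St_m$ with the following properties. The element $\ell$ is a word in generators $x_{ij}(\lambda)$ with $i>\max(j,r)$, and $u$ is a word in generators with $j>\max(i,r)$. The element $\ell'$ is a word in generators with $i\succ j$, and $u'$ is a word in generators with $i\prec j$.
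\end{proposition}

\begin{theorem}\label{thm:pages}
Let $n\geq2$. Two simple pages have isotopic positive stabilizations if and only if they have the same invariants $(\e,\epsilon)$. Every element of $\Eul(M)\times\{\pm1\}$ occurs. A negative plumbing preserves $\e$ and reverses $\epsilon$.
\end{theorem}

\begin{proof}
The effect of a plumbing of either sign is given by Proposition \ref{prop:torsion}.

Suppose that $P$ and $P'$ have the same invariants. By Lemmas \ref{lem:summand} and \ref{lem:common} we may assume that they have a common extension $S$. Put $A=T(S/P)$. By Lemma \ref{lem:realize} we can add handles to $S$ so that, with the new handles listed first, the matrix over $P$ becomes
\[
\begin{pmatrix}1&1\\A-1&A\end{pmatrix}
=\begin{pmatrix}1&0\\A-1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Proposition \ref{prop:recognize} then gives a positive stabilization $Q$ of $P$ which is, up to isotopy, an extension of $P'$.

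By Proposition \ref{prop:torsion}, the matrix $T=T(Q/P')$ is trivial in $K_1(\Lambda)$. A positive plumbing on $Q$ along a small trivial disk replaces $T$ by $T\oplus(1)$. So we may assume that $T$ is an $r\times r$ matrix which is the image of some $w\in\St_r$. Let $\widehat T$ be the image of the element $\ell wu=\ell'u'$ of Proposition \ref{prop:steinberg}. The left side shows that $\widehat T$ has leading block $T$, and that eliminating this block as in Lemma \ref{lem:schur} leaves an $LU$-matrix. The right side shows that $\widehat T$ is an $LU$-matrix for the ordering $\prec$.

Realize $\widehat T$ by an extension $R\supset Q$ of $P'$. Then $T(R/Q)$ and, after reordering, $T(R/P')$ are $LU$-matrices. If $n\geq3$, then $R$ is a positive stabilization of both $Q$ and $P'$. If $n=2$, positive plumbings turn $R$ into a positive stabilization $R'$ of $Q$. By Lemma \ref{lem:schur}, $T(R'/P')$ is still an $LU$-matrix. So further positive plumbings turn $R'$ into a positive stabilization of $P'$.

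For realization, start with any simple page $P$, and attach a single handle with matrix $(\pm\gamma)$, where $\gamma\in\pi$. (In dimension three, bands with one crossing appear in \cite{BIRS}.) Call the result $S$. The spaces $S^\pm$ and $X_S$ all have fundamental group $\pi$, since the core has codimension at least three. By Lemma \ref{lem:schur} and duality, $X_S$ is an $s$-cobordism. If $n\geq3$ it is a product, so $S$ is a page.

If $n=2$, the stable $s$-cobordism theorem \cite{Q83} says that $X_S$ becomes a product after summing copies of $S^2\times S^2\times I$ along an arc joining its ends. The plumbings of Lemma \ref{lem:summand}(i) perform one such sum, and glue the product $H\times I$ to the side. So positive plumbings turn $S$ into a page, and they do not change the class of the matrix in $K_1(\Lambda)$. In both cases Proposition \ref{prop:torsion} shows that all values of $(\e,\epsilon)$ occur.
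\end{proof}

Theorem \ref{thm:five} follows by taking $n=2$.

\section{Triangular Words in the Steinberg Group}\label{sec:steinberg}

\begin{proof}[Proof of Proposition \ref{prop:steinberg}]
Consider equations
\begin{equation}\label{eq:induct}
\ell\,w\,u=\ell'\,s\,u',\qquad s\in\St_r,
\end{equation}
with $\ell,u,\ell',u'\in\St_m$ of the stated forms. There is one with $m=r$ and $s=w$. We show that $s$ can be replaced by $x_{ij}(\lambda)s$, for any distinct $i,j\leq r$, at the cost of one new index $k=m+1$. Finitely many such steps lead to $s=1$.

Call a word in the generators $x_{kp}(\mu)$ a \emph{row}, and a word in the generators $x_{pk}(\mu)$ a \emph{column}, where $p\leq m$. By the Steinberg relations, conjugation by $\St_m$ preserves rows and columns, and conjugation by $\St_r$ preserves those involving only $p\leq r$. The same relations give
\[
x_{kj}(-1)\,x_{ik}(\lambda)=x_{ik}(\lambda)\,x_{ij}(\lambda)\,x_{kj}(-1).
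\]
Multiply this by $\ell'$ on the left and by $su'$ on the right. By (\ref{eq:induct}), the left side becomes
\[
\varrho\,(\ell'su')\,\kappa=(\varrho\,\ell)\,w\,(u\,\kappa)
\]
for a row $\varrho$ and a column $\kappa$. The right side becomes
\[
\bigl(\ell'x_{ik}(\lambda)\bigr)\,\bigl(x_{ij}(\lambda)s\bigr)\,(\varrho'u'),
\]
where the row $\varrho'=s^{-1}x_{kj}(-1)s$ involves only $p\leq r$. Since $k$ is the largest index, and $k\prec p$ for all $p\leq r$, the four new outer factors have the required forms.
\end{proof}

\section{Stabilization of Fibrations}

In this section $n\geq3$. We use repeatedly the theorem of J. Cerf \cite{Ce}: if $V$ is compact and simply connected of dimension at least six, then any two functions without critical points on $V\times I$, standard on the boundary, are isotopic through such functions.

Here is a first consequence. Let $(Q,g)$ be obtained from $(P,f)$ by one plumbing. The two critical points of $g^P$ lie in the box $Y$, and $g^P=f$ outside it. They have incidence number $\pm1$, so the Whitney trick lets us cancel them in $Y$, and by Cerf's theorem the result is isotopic to $f$. Thus \emph{$g^P$ is obtained from $f$ by a birth}, up to isotopy. We now prove a converse.

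\subsection{Dual Disks}
Let $(Q,g)$ be an open book, where $Q=P\cup h_1\cup\dots\cup h_r$ is an extension of a simple page. Put $F=g^P$, with all the $a_i$ at one level and all the $b_i$ at another. Its middle level is
\[
\Sigma=g^{-1}(0)\cup h_1\cup\dots\cup h_r .
\]
A gradient field for $F$ determines the belt spheres $\alpha_i\subset\Sigma$ of the $a_i$ and the attaching spheres $\beta_i\subset\Sigma$ of the $b_i$.

By \emph{dual disks} we mean disjoint neat $n$-disks $\Delta_i\subset\Sigma$ such that $\Delta_i$ meets each of $\alpha_j$ and $\beta_j$ transversally in $\delta_{ij}$ points. For the field coming from Section \ref{sec:matrix}, the cores of the $h_i$ are dual disks. Indeed, the cocore of $h_i$ sweeps out an $(n+1)$-disk in each half of $X_Q$, and the boundaries of these disks are $\alpha_i$ and $\beta_i$.

\begin{proposition}\label{prop:destab}
Suppose that $T(Q/P)$ is the identity matrix. Suppose also that, for some gradient field for $F$, the spheres $\alpha_i$ and $\beta_j$ meet transversally in $\delta_{ij}$ points. Let $f$ be the fibration obtained by cancelling the pairs $(a_i,b_i)$ using this field. Then $(Q,g)$ is isotopic to a positive stabilization of $(P,f)$.
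\end{proposition}

\begin{proof}
\emph{Step 1: dual disks determine an open book.} Let $\Delta$ be a system of dual disks for some gradient field. With the normal field $\nabla F$, the $\Delta_i$ are the cores of an extension $Q_\Delta$ of $P$. Let $\Sigma_0$ be the complement in $\Sigma$ of their tubular neighborhoods. It cuts $X_{Q_\Delta}$ into two halves.

The lower half is built on $\Sigma_0$ by attaching $n$-handles dual to the $\Delta_i$, and then $(n+1)$-handles along the $\alpha_i$. These cancel, so the lower half is a product. The same holds for the upper half, using the $\beta_i$. We obtain a fibration $g_\Delta$. In each half it agrees with $F$ away from the trajectories through neighborhoods of the sets $\Delta_i\cup\alpha_i$, respectively $\Delta_i\cup\beta_i$. The remaining pieces are products over balls, so by Cerf's theorem this condition determines $g_\Delta$ up to isotopy.

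In particular, the isotopy class of $(Q_\Delta,g_\Delta)$ is constant when the field and the dual disks vary continuously. For the cores of the $h_i$ we recover $(Q,g)$.

\emph{Step 2: dual disks can be carried along.} Join the original gradient field to the given one by a generic path. The spheres $\alpha_i$ move by an isotopy, and so do the $\beta_j$. While the two families are transverse, the dual disks follow by isotopy extension. At finitely many times, a pair of intersection points is created by a finger move along an arc, or removed by a Whitney move across a $2$-disk. Since $n+2<2n$, we can first isotope the $\Delta_i$, through dual disks, off this arc or $2$-disk and then off the support of the move. So we obtain dual disks $\Delta$ for the given field, and $(Q_\Delta,g_\Delta)$ is isotopic to $(Q,g)$.

\emph{Step 3: the result is a plumbing.} We may assume that $\alpha_i$, $\beta_i$ and $\Delta_i$ meet pairwise in three distinct points. Their equivariant intersection numbers have not changed along the path, and $T(Q/P)=1$. Hence their chosen lifts still meet pairwise. The triangle formed by an arc in each of them is therefore null-homotopic in $\Sigma$, whose fundamental group is $\pi$. By general position these triangles bound disjoint embedded $2$-disks $E_i$, whose interiors miss all the spheres and dual disks.

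Let $N_i\subset\Sigma$ be disjoint regular neighborhoods of the sets $\alpha_i\cup\beta_i\cup\Delta_i\cup E_i$. Let $Y_i$ be the closure of the union of the trajectories through $N_i$. Both $f$ and $g_\Delta$ can be taken to equal $F$ outside the $Y_i$. The function $f$ identifies $Y_i$ with $B_i\times I$, where $B_i\subset P$ results from surgery on $\alpha_i\subset N_i$.

We have $N_i\simeq\alpha_i\vee\beta_i$, and $\beta_i$ meets $\alpha_i$ once, so $B_i$ is contractible. Its boundary is simply connected, because the spine of $N_i$ has codimension at least three. Thus $B_i$ is a ball. It meets $\partial P$ in a tubular neighborhood of $\partial\Delta_i$. By Haefliger's theorem \cite{Ha}, an $(n-1)$-sphere in $S^{2n-1}$ is unknotted, and an $n$-disk in $D^{2n+1}$ is determined up to isotopy by its boundary. So $B_i=\nu D_i$ for a neat disk $D_i\subset P$, and $\Delta_i$ is isotopic in the box $Y_i$ to $D_i\times\{0\}$.

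The normal field is that of a positive plumbing, since $T_{ii}=1$. Finally, the part of $X_{Q_\Delta}$ inside $Y_i$ is $H\times I$. By Cerf's theorem, $g_\Delta$ is isotopic there to the Milnor fibration.
\end{proof}

\subsection{Removing a Pseudoisotopy}
We recall the first obstruction of Hatcher and Wagoner \cite[Part I]{HW}. Its values lie in a quotient $\Wh_2(\pi)$ of $K_2(\Lambda)$.

Call a generic path of functions and gradient-like fields on $X_P$ \emph{admissible} if it has the following form. Its only nondegenerate critical points are $a_i$, of index $n$, and $b_i$, of index $n+1$. Each pair $(a_i,b_i)$ is born together and dies together. At these moments it is joined by no trajectory to other critical points, and it has incidence number $1$ for a continuous choice of lifts and orientations.

A slide of $(n+1)$-handles multiplies the incidence matrix on the left by an elementary matrix, and a slide of $n$-handles multiplies it on the right. Performing the same multiplications in $\St(\Lambda)$ gives the \emph{word} of the path, an element of $K_2(\Lambda)$.

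\begin{theorem}[Hatcher and Wagoner]\label{thm:HW}
Let $\dim P=2n\geq6$. There is an invariant $\sigma(f_0,f_1)\in\Wh_2(\pi)$ of pairs of fibrations on $X_P$ with the following properties.
\begin{enumerate}
\item[(a)] It satisfies $\sigma(f_0,f_2)=\sigma(f_0,f_1)+\sigma(f_1,f_2)$.
\item[(b)] It is represented by the word of any admissible path from $f_0$ to $f_1$.
\item[(c)] If it vanishes, then $f_0$ and $f_1$ are joined by an admissible path without handle slides, in which all births precede all deaths.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:wh2}
Let $(P,f)$ be a simple open book and let $w\in K_2(\Lambda)$. There is a fibration $f'$ with $\sigma(f,f')=[w]$ such that $(P,f)$ and $(P,f')$ have isotopic positive stabilizations.
\end{lemma}

\begin{proof}
Since $w$ is central, Proposition \ref{prop:steinberg} gives $\ell'u'=w\,\ell u$. Both sides have the same matrix $\widehat T=LU=L'U'$, where capital letters denote images. Realize $\widehat T$ by an extension $R$ of $P$ with $m$ handles. By Proposition \ref{prop:recognize}, $R$ is an iterated positive plumbing in the usual order, and also in the order $\prec$.

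Stabilize $f$ in the usual order to get a fibration $g$ on $X_R$. Each plumbing is a birth in the middle cobordism of the preceding stage. So there is a path from $f$ to $g^P$ along which the existing critical values always satisfy
\[
a_1<a_2<\dots<a_m<b_m<\dots<b_2<b_1 .
\]
Choose generic gradient-like fields along it, ending at the field of Section \ref{sec:matrix}, such that no trajectory joins a birth point to another critical point. This last condition can be met because the trajectories of a birth point meet a nearby level in a disk, which can be moved off the spheres of the other handles.

A handle slides only over lower handles. Hence the slides of the $b_i$ form an upper triangular word, and those of the $a_i$ form a lower triangular word. The final incidence matrix is $\widehat T^{-1}=U^{-1}L^{-1}$. A factorization into upper unitriangular, invertible diagonal and lower unitriangular matrices is unique. So each birth has incidence number $1$, and the two words have images $U^{-1}$ and $L^{-1}$. The subgroup of upper triangular words in $\St(\Lambda)$ maps injectively to matrices \cite[Lemma 9.14]{Mi}, as does that of lower triangular words. The two words are therefore $u^{-1}$ and $\ell^{-1}$.

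Now let $P=P_0\subset P_1\subset\dots\subset P_m=R$ be the pages obtained by attaching the handles in the order $\prec$, and put $g_m=g$. Given a fibration $g_j$ for $P_j$, the function $g_j^{P_{j-1}}$ has two critical points, with incidence number $1$. Cancel them by the Whitney trick to obtain $g_{j-1}$. Put $f'=g_0$. By Proposition \ref{prop:destab}, $(R,g)$ is isotopic to a positive stabilization of $(P,f')$.

Read backwards, these cancellations give a path from $f'$ to $g^P$ of the same kind as before, for the order $\prec$. Its two words are $(u')^{-1}$ and $(\ell')^{-1}$. Follow the first path, reorder the critical values of $g^P$ without slides, and then follow the reverse of the second path. This is an admissible path from $f$ to $f'$, with word $u'u^{-1}\ell^{-1}\ell'$. This word is conjugate to $\ell'u'(\ell u)^{-1}=w$, and so it equals $w$.
\end{proof}

\begin{theorem}\label{thm:fibrations}
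For $n\geq3$, two simple open books with the same page have isotopic positive stabilizations.
\end{theorem}

\begin{proof}
Let them be $(P,f_0)$ and $(P,f_1)$. By Lemma \ref{lem:wh2} and Theorem \ref{thm:HW}(a), we may assume that $\sigma(f_0,f_1)=0$. Take a path as in Theorem \ref{thm:HW}(c), with $r$ births.

Let $(Q,g)$ be the positive stabilization of $(P,f_0)$ along $r$ disjoint small trivial disks. Then $T(Q/P)=1$, and $g^P$ is obtained from $f_0$ by $r$ independent births. By the uniqueness of births \cite{Ce}, we may assume that our path reaches $g^P$ just after its births. There are no slides, so we may keep all critical points of the same index at the same level until the deaths begin. After an ambient isotopy, the function is then constant on this part of the path and only the gradient field varies. Thus, up to isotopy, $f_1$ is obtained from $g^P$ as in Proposition \ref{prop:destab}. So $(Q,g)$ is also isotopic to a positive stabilization of $(P,f_1)$.
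\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal B$ be the set of simple open books on $M$, modulo the relation of having isotopic positive stabilizations. By Theorems \ref{thm:pages} and \ref{thm:fibrations}, the map
\[
(\e,\epsilon):\mathcal B\longrightarrow\Eul(M)\times\{\pm1\}
\]
is a bijection. So over each Euler structure there are exactly two elements of $\mathcal B$, and a negative plumbing exchanges them. Over each Euler structure there are also exactly two homotopy classes of hyperplane fields, exchanged by the generator of $\Z/2$. By Lemma \ref{lem:xi}, the map $\xi$ is well defined on $\mathcal B$ and intertwines these two involutions. It covers the identity of $\Eul(M)$, so it is a bijection.
\end{proof}

\end{document}
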